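# ARSN: Accelerated Randomized Subspace Newton and Its Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Randomized Subspace Newton method (RSN) of Gower, Kovalev, Lieder and Richtárik needs $O\big(\frac1\rho\frac{L}{\mu}\log\frac1\epsilon\big)$ iterations. Here $L$ and $\mu$ are the smoothness and convexity constants relative to the local Hessian norm, and $\rho$ measures the quality of the sketch. Under the same assumptions we give a method whose complexity, for small $\epsilon$, is $O\big(\sqrt{\nu/\rho}\,\frac{\sqrt L}{\mu}\log\frac1\epsilon\big)$, where $\nu\le1/\rho$. We then show that the Nesterov-type dependence $\sqrt{L/\mu}$ is impossible, even for randomized methods with full Hessians and exact line searches. For small $\mu$ and $L$ at least polylogarithmic in $1/\mu$, the bounds match up to an absolute constant: the optimal iteration complexity is $\Theta\big(\frac1\rho\frac{\sqrt L}{\mu}\log\frac1\epsilon\big)$.

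## 1 Introduction

We study the problem
$$\min_{x\in\mathbb R^d}f(x)\tag{1}$$
for convex $f$, when $d$ is too large for a Newton system to be solved. RSN [1] replaces that system by its restriction to a random subspace. It converges linearly under assumptions that involve only the local Hessian norms of $f$. We ask how fast any method can be under these assumptions.

### 1.1 Background and contributions

The rate in [1] extends the analysis of Newton's method by Karimireddy, Stich and Jaggi [2]. Later work gave sharp estimates of $\rho$ [3], and faster sublinear or local rates under third-order assumptions [4, 5]. We know of no improvement of the rate under the assumptions of [1] alone.

Acceleration is understood when one fixed metric describes $f$. This covers sketch-and-project for quadratics [6, 7] and subspace gradient methods with a fixed smoothness matrix [8]. It also covers the full Newton method when $\nabla^2f(x)\preceq c\nabla^2f(y)$ for all $x,y$. For that case Carmon et al. [9] improve $c^2$ to $\tilde O(c)$, and they note that a variant handles the $c$-stability of [2]. These conditions are stronger than those of [1].

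We make two contributions.

- **A faster method with no extra hypothesis.** Theorem 1 replaces $L$ by $\sqrt L$ and $1/\rho$ by $\sqrt{\nu/\rho}$, for any sketch distribution with $\rho>0$.
- **A matching lower bound.** Theorem 2 shows that the factor $1/\mu$ cannot be accelerated. For $L=1/\mu=c$ the optimal dependence is $c^{3/2}$, compared with $c^2$ in [1].

We use several known ideas. The method searches over accumulated directions, following Nemirovski and Narkiss–Zibulevsky [10], and it reuses a Hessian, as in [11]. The parameter $\nu$ and the norm used with it come from [6, 7]. Our descent lemma uses the radial transformation of Renegar and Grimmer [12]. The lower bound builds on Nesterov's chain [13], on random rotations [14], and on the idea of hiding curvature near query points [15]. Its main new ingredient is a nested norm, related in purpose to the renormings of Guirao and Hájek [16].

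### 1.2 Key Assumptions

Let $f$ be convex and twice differentiable, with gradient $g$, Hessian $\mathbf H$, a minimizer $x_*$ and optimal value $f_*$. Fix $x_0$ with $\Delta_0:=f(x_0)-f_*>0$, and write
$$\mathcal Q:=\{x:f(x)\le f(x_0)\},\qquad \|h\|_y^2:=h^\top\mathbf H(y)h,\qquad D_f(x,y):=f(x)-f(y)-\langle g(y),x-y\rangle .$$
The following two assumptions are those of [1, Theorem 1], where the constants are called $\hat L$ and $\hat\mu$.

**Assumption 1.** There are $L\ge\mu>0$ such that
$$\tfrac\mu2\|x-y\|_y^2\le D_f(x,y)\le\tfrac L2\|x-y\|_y^2\qquad\text{for all }x,y\in\mathcal Q.\tag{2}$$

**Assumption 2.** $g(x)\in\operatorname{Range}\mathbf H(x)$ for all $x$.

Put $\kappa:=L/\mu$. For a random sketching matrix $\mathbf S\sim\mathcal D$ and $\mathbf H=\mathbf H(x)$, let
$$\hat{\mathbf P}:=\mathbf H^{1/2}\mathbf S(\mathbf S^\top\mathbf H\mathbf S)^\dagger\mathbf S^\top\mathbf H^{1/2},\qquad\bar{\mathbf P}:=\mathbb E[\hat{\mathbf P}].$$
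Let $\rho$ be the largest and $\nu$ the smallest constant such that, for all $x\in\mathcal Q$,
$$\bar{\mathbf P}\succeq\rho\mathbf I\ \text{ on }\operatorname{Range}\mathbf H,\qquad\mathbb E[\hat{\mathbf P}\bar{\mathbf P}^\dagger\hat{\mathbf P}]\preceq\nu\bar{\mathbf P}.\tag{3}$$
We assume $\rho>0$. Then $1\le\nu\le1/\rho$ [7], so $\nu$ imposes no further condition.

### 1.3 The RSN method

Given $\mathbf S$, define
$$n_y(x):=-\mathbf S\big(\mathbf S^\top\mathbf H(y)\mathbf S\big)^\dagger\mathbf S^\top g(x).\tag{4}$$
RSN is the iteration $x^+=x+\frac1Ln_x(x)$. The main theorem of [1] states that
$$\mathbb E f(x_k)-f_*\le(1-\rho/\kappa)^k\Delta_0.\tag{5}$$

## 2 Accelerated Randomized Subspace Newton

Our method runs in epochs of random length. Each epoch starts at an *anchor* $a$ and accumulates directions computed with the Hessian at $a$. We write $\psi(x):=f(x_0)-f(x)$.

> **Algorithm 1 (ARSN).**
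> **Input:** $x_0$. **Parameters:** $\mathcal D$ and an integer $T$.
> Set $x=x_0$ and repeat the following epoch.
>
> 1. Set $a=x$ and $z=0$. Draw $\tau$ uniformly from $\{1,\dots,T\}$.
> 2. Perform $\tau$ iterations of the following form.
>    - Sample a fresh $\mathbf S\sim\mathcal D$.
>    - If $\psi(a)>0$, set $z\leftarrow z+n_a(x)/\psi(x)^2$.
>    - Let $\Pi=a+\operatorname{span}\{x-a,\ z,\ n_a(x),\ n_x(x)\}$.
>    - Replace $x$ by a point $x^+\in\Pi$ satisfying (6).

The condition on $x^+$ is
$$f(x^+)\le f\big(x+\tfrac1Ln_x(x)\big),\qquad f(x^+)-\min_\Pi f\le\frac{f(x)-f(x^+)}{LT}.\tag{6}$$
We denote by $x_k$ the point reached after $k$ iterations in total. Each iteration solves two sketched Newton systems and approximately solves one convex problem in at most four variables.

**Lemma 1.** A point satisfying (6) can be found from one Hessian of $f|_\Pi$ and $O(\log(2\kappa T))$ values and gradients of $f|_\Pi$.

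## 3 Convergence Theory

We state the upper bound first. All proofs are in the supplementary material.

**Theorem 1.** Let Assumptions 1 and 2 hold, and let $T\ge100\,T_0$, where
$$T_0:=\sqrt{\frac\nu\rho}\,\frac{\sqrt L}{\mu}.$$
Then the iterates of Algorithm 1 satisfy
$$\mathbb Ef(x_k)-f_*\le\min\Big\{\Big(1-\frac\rho\kappa\Big)^k,\ \frac{64\kappa^3}{\rho^2}\,2^{-\lfloor k/T\rfloor}\Big\}\Delta_0.\tag{7}$$
In particular, with $T=\lceil100T_0\rceil$ the expected error is at most $\epsilon\Delta_0$ after $O\big(T_0\log\frac{2\kappa}{\rho\epsilon}\big)$ iterations.

For the lower bound we allow a generous oracle. In each *round*, a *$q$-dimensional method* chooses a linear subspace of dimension at most $q$, and a fresh $\mathbf S\sim\mathcal D$ is drawn. The method then learns $\mathbf S$, together with $f(x)$, $\mathbf S^\top g(x)$ and $\mathbf S^\top\mathbf H(x)\mathbf S$ at every point $x$ of that subspace. Its choices and its output may be arbitrary measurable functions of past answers and private randomness.

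Exact line searches are free in this model. Moreover, $k$ iterations of ARSN take $k+1$ rounds with $q=5$. Indeed, querying the span of $\Pi$ yields both $x^+$ and the sketched derivatives needed next.

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $L\ge C$ and $\mu\le1/C$, and put
$$\lambda:=\log_2\frac1\mu,\qquad T_*:=\frac{\sqrt L}{\mu}\cdot\mu^{C/L}\min\Big\{1,\sqrt{L/\lambda^7}\Big\}.$$
For all positive integers $b,k,q$ there are a dimension $d$ and a random strongly convex $f\in C^\infty(\mathbb R^d)$ such that:

1. $f$ satisfies Assumptions 1 and 2 with $x_0=0$.
2. Uniform sampling of one of $b$ coordinate blocks has $\rho=1/b$ and $\nu=b$.
3. With this sketch, the output $x$ of any $q$-dimensional method after $k$ rounds satisfies, with probability at least $1/2$,
$$f(x)-f_*\ge\frac1\kappa\exp\Big(-\frac{C\rho k}{T_*}\Big)\Delta_0.\tag{8}$$

If $L\ge\lambda^7$, then $T_*\ge2^{-C}\sqrt L/\mu$. Since $\nu\le1/\rho$, the two theorems give the following.

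**Corollary 1.** Let $\mu\le1/C$, $L\ge\max\{C,\lambda^7\}$, $1/\rho\in\mathbb N$, $q\ge5$ and $\epsilon\le(\rho/\kappa)^2$. In the worst case over dimensions, functions and sketches with parameters $L,\mu,\rho$, the optimal number of rounds to reach expected error $\epsilon\Delta_0$ is
$$\Theta\Big(\frac1\rho\,\frac{\sqrt L}{\mu}\,\log\frac1\epsilon\Big).$$

## 4 Examples

**The full Newton method.** Take $\mathbf S=\mathbf I$ and $L=1/\mu=c$ with $c$ large. The bound (5) gives $c^2\log\frac1\epsilon$, while the optimal complexity is $\Theta(c^{3/2}\log\frac1\epsilon)$. So the $\tilde O(c)$ rate of [9], which is preferable where it applies, cannot be extended to Assumption 1.

**Single coordinate sketches.** Let $\mathbf H\succ0$ on $\mathcal Q$, and let $\mathbf S$ be a uniformly random coordinate vector. Put $\mathbf D=\operatorname{Diag}(\mathbf H)$ and $\alpha=\inf_{\mathcal Q}\lambda_{\min}(\mathbf D^{-1/2}\mathbf H\mathbf D^{-1/2})$. Then $\bar{\mathbf P}=\frac1d\mathbf H^{1/2}\mathbf D^{-1}\mathbf H^{1/2}$, so $\rho=\alpha/d$ and $\nu=d$. The leading factor of the complexity improves from $\frac d\alpha\frac L\mu$ to $\frac d{\sqrt\alpha}\frac{\sqrt L}\mu$.

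## 5 Conclusions and Future Work

Under the assumptions of [1], relative smoothness can be accelerated and relative convexity cannot. Three questions remain open.

1. For $L<\log_2^7(1/\mu)$, our bounds differ by the extra factors in $T_*$. Theorem 2 also does not cover $L<C$ or $\mu>1/C$.
2. We prove the factor $\sqrt{\nu/\rho}$ optimal only when $\nu=1/\rho$.
3. Our hard instances have dimension exponential in $k$, so better dimension-dependent rates are not excluded.

---

# Supplementary Material

## A Key Lemmas

Write $\Delta(y):=f(y)-f_*$ and
$$\bar f_y(x):=f(y)+\langle g(y),x-y\rangle+\tfrac L2\|x-y\|_y^2 .$$

**Lemma 2.** If $y\in\mathcal Q$ and $\bar f_y(x)\le f(x_0)$, then $x\in\mathcal Q$, and hence $f(x)\le\bar f_y(x)$. Moreover, all Hessians on $\mathcal Q$ have the same nullspace, and $f$ is constant along it.

*Proof.* Suppose first that $\bar f_y(x)<f(x_0)$. Then $\bar f_y<f(x_0)$ on the segment $(y,x]$, so by (2) the function $f$ never equals $f(x_0)$ there. Near $y$ on this segment we have $f<f(x_0)$, because either $f(y)<f(x_0)$ or $\langle g(y),x-y\rangle<0$. Hence $x\in\mathcal Q$. The case of equality follows by taking limits, since $\Delta_0>0$ implies $\inf\bar f_y<f(x_0)$.

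If $\mathbf H(y)v=0$, then $\bar f_y$ is constant along $v$ by Assumption 2. Thus $y+\mathbb Rv\subset\mathcal Q$. A convex function that is bounded above on a line is constant on every parallel line, which proves the second claim. ∎

Project the iterates and sketches onto the orthogonal complement of this nullspace. This changes neither the function values nor $\rho$ and $\nu$. We therefore assume in Sections A–C that $\mathbf H\succ0$ on $\mathcal Q$. By (2), $\mathcal Q$ is then compact and $\mu\le1\le L$.

Minimizing $\bar f_y$ along a line gives, for $y\in\mathcal Q$,
$$\langle g(y),h\rangle^2\le2L\|h\|_y^2\,\big(f(y)-\min_tf(y+th)\big).\tag{9}$$
Let $\Gamma(y):=\langle g(y),y-x_*\rangle=\Delta(y)+D_f(x_*,y)$. Taking $h=y-x_*$ in (9) and using $\frac\mu2\|h\|_y^2\le\Gamma(y)$, we obtain
$$\Delta(y)\le\Gamma(y)\le4\kappa\Delta(y).\tag{10}$$

For the next two lemmas, fix $a$ with $\psi(a)>0$ and put
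$$r:=\frac{\psi(a)}{\sqrt{2L\Delta_0}},\qquad W(y):=\psi(y)+\langle g(y),y-a\rangle=\psi(a)+D_f(a,y)>0 .$$

**Lemma 3 (Comparison of Hessians).** If $y\in\mathcal Q$ and $\|v\|_a\le r$, then
$$\tfrac\mu2\|v-(y-a)\|_y^2\le W(y)-\langle g(y),v\rangle.\tag{11}$$
Consequently $\mathbf H(y)\preceq\frac{2W(y)}{\mu r^2}\mathbf H(a)$.

*Proof.* By (9),
$$\bar f_a(a+v)\le f_*+\big(\sqrt{\Delta(a)}+r\sqrt{L/2}\big)^2 .$$
This is at most $f(x_0)$, because $r\sqrt{L/2}=\psi(a)/(2\sqrt{\Delta_0})\le\sqrt{\Delta_0}-\sqrt{\Delta(a)}$. So $a+v\in\mathcal Q$ by Lemma 2, and the lower bound in (2) gives (11). Averaging (11) over $\pm v$ gives $\frac\mu2\|v\|_y^2\le W(y)$. ∎

**Lemma 4 (Radial descent).** If $\psi(y)>0$ and $h\ne0$, there is $y^+\in a+\operatorname{span}\{y-a,h\}$ with $\psi(y^+)>0$ and
$$\frac1{\psi(y)^2}-\frac1{\psi(y^+)^2}\ge\frac{\mu r^2}2\,\frac{\langle g(y),h\rangle^2}{\psi(y)^2W(y)^2\|h\|_a^2}.$$

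*Proof.* Along a ray $a+tv$, the function $t/\psi(a+tv)$ has derivative $W/\psi^2>0$. It tends to infinity at the boundary of $\mathcal Q$. Hence $y\mapsto\xi=(y-a)/\psi(y)$ is a bijection from $\{\psi>0\}$ onto $\mathbb R^d$.

Put $\Theta(\xi):=1/\psi(y)$, so that $\Theta\,\psi(a+\xi/\Theta)=1$. Move $\xi$ in the direction $v=rh/\|h\|_a$, and denote derivatives by dots. The implicit function theorem and the chain rule give
$$\dot\Theta=\frac{\langle g(y),v\rangle}{W},\qquad\dot y=\frac{v-\dot\Theta(y-a)}\Theta,\qquad\dot W=\langle\mathbf H(y)\dot y,y-a\rangle,\qquad\ddot\Theta=\frac{\|v-\dot\Theta(y-a)\|_y^2}{\Theta W}.$$
Applying (11) to $\pm v$ gives $\|v\mp(y-a)\|_y^2\le\frac{2W}\mu(1\mp\dot\Theta)$. In particular $|\dot\Theta|\le1$.

The vector $v-\dot\Theta(y-a)$ is the convex combination of $v\mp(y-a)$ with weights $(1\pm\dot\Theta)/2$. Therefore $\Theta\ddot\Theta\le\frac2\mu(1-\dot\Theta^2)$, and the second derivative of $\Theta^2$ is at most $4/\mu$ on the whole line. So some point of the line decreases $\Theta^2$ by at least $\frac\mu2\Theta^2\dot\Theta^2$, evaluated at the starting point. Its preimage is the required $y^+$. ∎

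## B Proof of Lemma 1

Let $\eta=1/(LT)$. If $x$ minimizes $f$ on $\Pi$, take $x^+=x$. Otherwise define
$$\mathcal E_c:=\{y\in\Pi:\langle g(x),y-x\rangle+\tfrac c2\|y-x\|_x^2\le0\}.$$
By Lemma 2 and (2), $\mathcal E_L\subset\{y\in\Pi:f(y)\le f(x)\}\subset\mathcal E_\mu$. The two ellipsoids are homothetic with ratio $\kappa$.

Shrink $\mathcal E_L$ by the factor $\eta/2$ towards the minimizer of $f|_\Pi$. This gives a subset of $\mathcal E_\mu$ of relative volume at least $(\eta/2\kappa)^4$. On that subset, convexity gives
$$f-\min_\Pi f\le\tfrac\eta2\big(f(x)-\min_\Pi f\big),$$
which implies the second inequality in (6).

Run the ellipsoid method from $\mathcal E_\mu$, or bisection if $\dim\Pi=1$. Each step reduces the volume by a constant factor, and discards only points that are no better than a queried point. So after $O(\log(2\kappa/\eta))$ steps some queried point satisfies the displayed bound. Return the better of this point and $x+\frac1Ln_x(x)$. ∎

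## C Proof of Theorem 1

Define the potential $U:=\Gamma/\psi^2$.

**Lemma 5.** If an epoch starts at $a$ with $\psi(a)>0$ and ends at $a^+$, then $\mathbb E\,U(a^+)\le U(a)/2$.

*Proof.* Continue the epoch indefinitely, with iterates $y_0=a,y_1,\dots$. Write $g_k=g(y_k)$, $\psi_k=\psi(y_k)$, $w_k=\psi_k^{-2}$ and $n_k=n_a(y_k)$. Then $z_0=0$, $z_{k+1}=z_k+w_kn_k$, and $\psi_k$ is nondecreasing. Put $b_k:=(w_k-w_{k+1})/(\mu r^2)$ and $b_{-1}:=0$. Since $\psi_k\le\Delta_0$,
$$\sum_kb_k\le\frac{\psi_0^{-2}-\Delta_0^{-2}}{\mu r^2}\le4\kappa\Delta(a)w_0^2.\tag{12}$$

*Approximate orthogonality.* Let $k\ge1$ and $h\in\{y_k-a,z_k\}$. The line $y_k+\mathbb Rh$ lies in the space $\Pi$ that produced $y_k$. So (6) and (9) give
$$\langle g_k,h\rangle^2\le\tfrac2T(\psi_k-\psi_{k-1})\|h\|_{y_k}^2.\tag{13}$$
Let $\gamma_k=\langle g_k,y_k-a\rangle$ and $X=\psi_k-\psi_0$. We have $\frac\mu2\|y_k-a\|_{y_k}^2\le D_f(a,y_k)=X+\gamma_k$ and $\mu T\ge100$. Hence (13) gives $\gamma_k^2\le X(X+\gamma_k)/25$, and so $|\gamma_k|\le X/4$. It follows that
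$$W(y_k)\le\tfrac54\psi_k,\qquad w_k|\gamma_k|\le\tfrac14w_0\Delta(a)\le\tfrac14U(a).\tag{14}$$
These bounds also hold for $k=0$, where $\gamma_0=0$.

Next take $h=z_k$ in (13). Using Lemma 3 and $w_{k-1}-w_k\ge2(\psi_k-\psi_{k-1})/\psi_k^3$, we get $w_k^2\langle g_k,z_k\rangle^2\le\frac3Tb_{k-1}\|z_k\|_a^2$. Therefore
$$2w_k|\langle g_k,z_k\rangle|\le\tfrac1T\|z_k\|_a^2+3b_{k-1}.\tag{15}$$

*Descent.* By (6), an iteration achieves at least the fraction $100/101$ of the largest possible increase of $\psi$ on $\Pi$. By convexity of $t\mapsto t^{-2}$, it achieves at least the same fraction of the largest possible decrease of $\psi^{-2}$. Since $\langle g_k,n_k\rangle=-\|n_k\|_a^2$, Lemma 4 and (14) give
$$w_k^2\|n_k\|_a^2\le4b_k.\tag{16}$$

*Summation.* Let $\mathbf G=\mathbf H(a)^{-1/2}\bar{\mathbf P}(a)\mathbf H(a)^{-1/2}$. By (3) we have $\mathbf H(a)\preceq\mathbf G^{-1}\preceq\mathbf H(a)/\rho$. Conditionally on the past,
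$$\mathbb E\,n_k=-\mathbf Gg_k,\qquad\mathbb E\|n_k\|_{\mathbf G^{-1}}^2\le\nu\,\mathbb E\|n_k\|_a^2 .$$
Together with (15) and (16), this gives
$$\mathbb E\|z_{k+1}\|_{\mathbf G^{-1}}^2\le(1+\tfrac1T)\,\mathbb E\|z_k\|_{\mathbf G^{-1}}^2+3\,\mathbb Eb_{k-1}+4\nu\,\mathbb Eb_k .$$
By (12), $\mathbb E\|z_{T+1}\|_{\mathbf G^{-1}}^2\le28e\,\nu\kappa\Delta(a)w_0^2$. Also $\|x_*-a\|_{\mathbf G^{-1}}^2\le2D_f(x_*,a)/(\rho\mu)$. The Cauchy–Schwarz inequality now yields
$$\sum_{k=0}^T\mathbb E\big[U(y_k)-w_k\gamma_k\big]=\mathbb E\langle z_{T+1},x_*-a\rangle_{\mathbf G^{-1}}\le\sqrt{56e}\;T_0\,w_0\sqrt{\Delta(a)D_f(x_*,a)}\le7T_0U(a).$$
Since $\tau$ is uniform and independent of the sketches, (14) gives
$$\mathbb E\,U(y_\tau)\le\Big(\frac{7T_0}T+\frac14\Big)U(a)\le\frac12U(a).\qquad∎$$

*Proof of Theorem 1.* Consider an iteration at $x$. Put $\hat g=\mathbf H(x)^{-1/2}g(x)$ and $Y=\hat g^\top\hat{\mathbf P}(x)\hat g$. By Lemma 2 and (6), $f$ decreases by at least $Y/(2L)$. By (2) and (3), $\mathbb EY\ge\rho\|\hat g\|_2^2\ge2\rho\mu\Delta(x)$. This gives the first bound in (7), as in [1].

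For the second bound we must handle anchors near the boundary of $\mathcal Q$. By Cauchy–Schwarz,
$$Y^2\le(\hat g^\top\bar{\mathbf P}\hat g)(\hat g^\top\hat{\mathbf P}\bar{\mathbf P}^{-1}\hat{\mathbf P}\hat g),$$
so $\mathbb EY^2\le\nu(\mathbb EY)^2$. The Paley–Zygmund inequality gives $\mathbb P(Y\ge\mathbb EY/2)\ge1/(4\nu)$.

Once this event occurs, all later iterates have $\psi\ge\rho\Delta_0/(2\kappa)$. By (10) they then satisfy $\Delta_0U\le C_0/4$, where $C_0:=64\kappa^3/\rho^2$. The probability that the event never occurs during an epoch is at most
$$\frac1T\sum_{k\ge1}\Big(1-\frac1{4\nu}\Big)^k\le\frac{4\nu}T\le\frac14,$$
because $\nu\le\sqrt{\nu/\rho}\le T_0$.

Let $\Psi:=\min\{1,\Delta_0U/C_0\}$, with $\Psi=1$ where $\psi=0$. Every epoch satisfies $\mathbb E\Psi(a^+)\le\Psi(a)/2$. This follows from Lemma 5 if $\Psi(a)<1$, and from the previous paragraph if $\Psi(a)=1$.

Finally, $\Delta\le C_0\Delta_0\Psi$ on $\mathcal Q$ by (10). The method is monotone and completes at least $\lfloor k/T\rfloor$ epochs in $k$ iterations. This proves (7). ∎

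## D Proof of Theorem 2

We build a chain function $F$, and surrogates $F_t$ that reveal only its first $t$ links. We then glue these functions together without violating Assumption 1. In this section $|\cdot|$ is the Euclidean norm, and a superscript $*$ on a function denotes its convex conjugate.

Let $c_0=10^{-3}$ and
$$p=\lfloor\min\{\lambda,c_0L\}\rfloor,\qquad\theta=\mu^{-1/p},\qquad m=c_0/\mu,\qquad w=c_0Lm .$$
Let $R=2^J$ be the largest power of two not exceeding $c_0^4\mu^{-1}\theta^{-2}\min\{1,L/\lambda^7\}$.

For $C$ large we have $p\ge4$, $\theta^2\le\mu^{-1/2}$ and $\theta\le4\mu^{-2/(c_0L)}$. Hence
$$2\le R\le m\le w,\qquad J,p\le\lambda,\qquad R^{1/p}\le\theta,\qquad R\theta^2\lambda^7\le c_0^2w,\qquad\frac{1200\,\theta}{\sqrt{wR}}\le\frac C{T_*}.\tag{17}$$

Fix a multiple $N$ of $R$ with $N\ge\max\{k+1,J^3R\}$. We will later choose a large integer $M$, put $\delta=2^{-M}$, and then choose a large integer $n$. Constants in $O(\cdot)$ may depend on $L,\mu,N,b$. They never depend on $M$, $n$ or the random choices.

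### D.1 A nested norm

A *cell* of level $i\in\{0,\dots,J\}$ is a set $\{l2^i+1,\dots,(l+1)2^i\}\subset\{1,\dots,N\}$. Cells of level $J$ are called *top cells*. Give a cell $B$ of level $i$ the weight
$$\beta_B=\frac1R\quad(i=0),\qquad\beta_B=\frac{2^i}{R(J+1-i)^2}\quad(i\ge1).$$

For $s\in\mathbb R^N$, let $\sigma_1,\dots,\sigma_\ell$ be the entries of $s$ in $B$, and let $\sigma_0=\sigma_{\ell+1}=0$. Define $E_{\ell+1}=0$ and
$$E_j=\Big[(\sigma_j+\sigma_{j+1})^{2p}+\big((\sigma_j-\sigma_{j+1})^2+E_{j+1}\big)^p\Big]^{1/p},\qquad j=\ell,\dots,0.\tag{18}$$
Put $E_B(s):=E_0$ and
$$\Phi:=\frac1w\sum_B\beta_BE_B,\qquad\phi:=\Phi^*+\frac w2|\cdot|^2 .$$
Both functions are convex, even, homogeneous of degree two, and separable over top cells. Define the $C^\infty$ functions $\Phi_\delta$ and $\phi_\delta$ in the same way, after adding $\delta^2$ to every square $(\sigma_j\pm\sigma_{j+1})^2$ in (18).

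For $1\le t\le N$, let $\mathcal B_t$ be the set of maximal cells contained in $\{t+1,\dots,N\}$. They partition this set, and at most one of them has any given level below $J$. Let $\bar B=B\cup\{\min B-1\}$ and
$$\omega_{t,j}:=1+\sum_{B\in\mathcal B_t:\ j\in\bar B}\beta_B^{-1}.$$
We write $y_{\le t}$ for the vector $y$ with its entries after the $t$-th set to zero.

**Lemma 6.**

1. $|\phi_\delta-\phi|=O(\delta^2)$ uniformly, and $w\mathbf I\preceq\nabla^2\phi_\delta\preceq2wR\,\mathbf I$.
2. $\frac1{2p}\Phi^*(h)\le D_{\phi_\delta}(y+h,y)\le p\,h^\top\nabla^2\phi_\delta(y)h$ for all $y,h$.
3. If an interval $I$ meets at most $l$ top cells, then $\big(\sum_{j\in I}h_j\big)^2\le\frac{120\,\theta l}w\Phi^*(h)$.
4. If $y_j=\xi_{j-1}-\xi_j$ for $1\le j\le N$, then $0\le\phi(y)-\phi(y_{\le t})\le2w\sum_{j\ge t}\omega_{t,j}\xi_j^2$.

*Proof.* Write $\Phi_\delta(s)=\mathcal N(v)$ with $v_i=\ell_i(s)^2+\delta^2$. Here the $\ell_i$ are linear forms, and $\mathcal N$ is built from the coordinates by positive scalings, sums and $\ell_p$-sums. Thus $\mathcal N$ is nondecreasing, convex and homogeneous of degree one on the nonnegative orthant.

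*Part 1.* Subadditivity gives $0\le\Phi_\delta-\Phi\le\delta^2\mathcal N(\mathbf 1)$, and conjugation preserves the uniform distance. The cells of level zero contribute $\frac{c}{wR}\sum_j(s_j^2+\delta^2)$ for some $c\ge2$. Hence $\nabla^2\Phi_\delta^*\preceq wR\,\mathbf I$.

*Part 2.* Along a line in the variable $v$, put $\mathcal LZ:=\ddot Z+(p-1)\dot Z^2/Z$. If $Z=(X^p+Y^p)^{1/p}$, then differentiating $Z^p$ twice gives
$$\mathcal LZ=\frac{\partial Z}{\partial X}\mathcal LX+\frac{\partial Z}{\partial Y}\mathcal LY .$$
If $Z=X+Y$, the same holds with $\le$, by Cauchy–Schwarz. By induction,
$$\ddot{\mathcal N}\le(p-1)\sum_i\partial_i\mathcal N\,\dot v_i^2/v_i .$$
Let $\Omega:=\sum_i\partial_i\mathcal N(v)\,\ell_i(h)^2$. Then
$$h^\top\nabla^2\Phi_\delta(s)h\le(4p-2)\,\Omega,\qquad\Omega\le D_{\Phi_\delta}(s+h,s),\qquad\Omega\le\Phi(h).$$
The first inequality is the chain rule with $\dot v_i=2\ell_i(s)\ell_i(h)$. The second follows from convexity of $\mathcal N$, and the third from convexity and homogeneity.

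So $\frac12h^\top\nabla^2\Phi_\delta(s)h$ is at most $2p\,D_{\Phi_\delta}(s+h,s)$, and at most $2p\,\Phi(h)$. Conjugate both inequalities in $h$. With $y=\nabla\Phi_\delta(s)$, this gives
$$D_{\Phi_\delta^*}(y+h,y)\le p\,h^\top\nabla^2\Phi_\delta^*(y)h,\qquad\tfrac12h^\top\nabla^2\Phi_\delta^*(y)h\ge\tfrac1{2p}\Phi^*(h).$$
Integrating the second inequality and adding the quadratic term proves Part 2.

*Part 3.* Induction in (18), with Minkowski's inequality for the upper bound, gives
$$\sum_{j=0}^\ell(\sigma_j-\sigma_{j+1})^2\le E_B(s)\le\sum_{j=0}^\ell(\sigma_j-\sigma_{j+1})^2+\Big(\sum_{j=0}^\ell(\sigma_j+\sigma_{j+1})^{2p}\Big)^{1/p}.\tag{19}$$
Thus $E_B(\mathbf 1_I)\le2+4(R+1)^{1/p}\le10\theta$. The weights of the cells inside one top cell sum to less than $3$, so $\Phi(\mathbf 1_I)\le30\theta l/w$. Fenchel's inequality and homogeneity give $\langle h,\mathbf 1_I\rangle^2\le4\Phi(\mathbf 1_I)\Phi^*(h)$, which proves Part 3.

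*Part 4.* In (18) we always have
$$E_j^p\ge(\sigma_j+\sigma_{j+1})^{2p}+(\sigma_j-\sigma_{j+1})^{2p}\ge2\sigma_j^{2p},$$
with equality if the entries after $\sigma_j$ vanish. Since $E_0$ is nondecreasing in $E_j$, we get $E_B(s)\ge E_B(s_{\le t})$ for every cell. Therefore
$$\Phi(s)\ge\Phi(s_{\le t})+\frac1w\sum_{B\in\mathcal B_t}\beta_BE_B(s).\tag{20}$$
In particular, the supremum defining $\Phi^*(y_{\le t})$ can be restricted to $s=s_{\le t}$. This gives $\Phi^*(y)\ge\Phi^*(y_{\le t})$.

For $B=\{i+1,\dots,i+\ell\}$, summation by parts gives
$$\sum_{j\in B}y_js_j=\sum_{j=0}^\ell\xi_{i+j}(\sigma_{j+1}-\sigma_j).$$
Conjugating (20) and using the lower bound in (19), we obtain
$$\Phi^*(y)\le\Phi^*(y_{\le t})+\sum_{B\in\mathcal B_t}\frac w{4\beta_B}\sum_{j\in\bar B}\xi_j^2 .$$
Finally, $\frac w2\sum_{j>t}y_j^2\le2w\sum_{j\ge t}\xi_j^2$. ∎

### D.2 The chain and its surrogates

Let $\mathbb X=\bigoplus_{j=1}^N\mathbb X_j$ with $\dim\mathbb X_j=n^j$. In each $\mathbb X_j$ take a flag
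$$\mathbb X_j=V_{0,j}\supset V_{1,j}\supset\dots\supset V_{j,j}=\mathbb Ru_j,\qquad\dim V_{t,j}=n^{j-t},\quad|u_j|=1,$$
and rotate it by an independent Haar orthogonal map. Let $P_{t,j}$ be the orthogonal projector onto $V_{t,j}$. For $1\le t\le N+1$ define the projectors
$$P_t=\sum_{j\ge t}P_{t,j},\qquad K_t=\mathbf I-P_t-\sum_{j<t}u_ju_j^\top .$$
The $P_t$ decrease to $P_{N+1}=0$, and $K_t\preceq K_{N+1}$.

For $x\in\mathbb X$ put $\xi_j=\langle u_j,x\rangle$, $\xi_0=1$ and $y_j=\xi_{j-1}-\xi_j$. Define
$$F_t(x):=\phi_\delta(y_{\le t})+\frac12\sum_{1\le j<t}\xi_j^2+\frac w2|K_tx|^2+\frac m2q_t(x),\qquad q_t(x):=\sum_{j\ge t}\omega_{t,j}|P_{t,j}x|^2,$$
and $F:=F_{N+1}$. Then $\mathbf I\preceq\nabla^2F_t\preceq O(1)\mathbf I$. The function $F_t$ is determined by the *depth-$t$ data*, meaning $u_1,\dots,u_t$ and the subspaces $V_{t',j}$ with $t'\le t$.

Parts 1 and 4 of Lemma 6 give the first of the estimates
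$$|(F-F_t)(x)|\le3w\,q_t(x)+O(\delta^2),\qquad|\nabla(F-F_t)(x)|=O(\zeta),\qquad\zeta:=|P_tx|+\delta.\tag{21}$$
The second follows from Taylor's formula on the ball of radius $\zeta$ about $x$. On that ball $F-F_t=O(\zeta^2)$ and its Hessian is $O(1)$.

**Lemma 7.** Let $A=h^\top\nabla^2F_t(x)h$. Then
$$\text{(a)}\quad\mu A\le D_{F_t}(x+h,x)\le\tfrac L4A,\qquad\qquad\text{(b)}\quad\mu A\le D_F(x+h,x)\le\tfrac L4A+O(\zeta^2+\zeta|h|).$$

*Proof.* By Part 1 of Lemma 6, the Hessians of $F_t$ at any two points agree up to a factor $2R$. Together with Part 2, this gives $A/(4R)\le D_{F_t}(x+h,x)\le pA$, which implies (a).

By (21),
$$D_F(x+h,x)\le D_{F_t}(x+h,x)+3w\,q_t(h)+O(\zeta^2+\zeta|h|).$$
Since $q_t(h)\le A/m$ and $p+3w/m\le4c_0L$, the upper bound in (b) follows.

For the lower bound, let $D=D_F(x+h,x)$, and let $\dot\xi$ and $\dot y$ be the increments of $\xi$ and $y$ along $h$. Each of $|\dot\xi|^2$, $w|\dot y|^2$ and $w|K_{N+1}h|^2$ is at most $2D$. Also $\Phi^*(\dot y)\le2pD$ by Part 2 of Lemma 6. In particular,
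$$A\le(4R+4)D+m\,q_t(h).$$

It remains to bound $q_t(h)$. Top cells have $\beta_B=1$. There are at most $J$ other cells in $\mathcal B_t$, and each has $|\bar B|/\beta_B\le2RJ^2$. Moreover $\omega_{t,j}\le1+2RJ^2\le w$. Hence
$$q_t(h)\le w|K_{N+1}h|^2+3|\dot\xi|^2+2RJ^3\max_j\dot\xi_j^2 .$$
Every index $j$ lies in a union of $J^3$ consecutive top cells. Some index $i$ in that union has $\dot\xi_i^2\le|\dot\xi|^2/(J^3R)$. Bounding $\dot\xi_j-\dot\xi_i$ by Part 3 of Lemma 6 gives
$$\dot\xi_j^2\le\frac{2|\dot\xi|^2}{J^3R}+\frac{240\,\theta J^3}w\Phi^*(\dot y).$$
By (17), $q_t(h)\le(16+960RJ^6\theta p/w)D\le17D$. Thus $A\le25mD\le D/\mu$. ∎

### D.3 Gluing

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $r\ge\delta$ define
$$F^{(r)}(x):=F(x)+\sum_{t=1}^N\chi\big(|P_tx|/r\big)\,(F_t-F_{t+1})(x),\qquad\tilde F:=\frac1M\sum_{i=1}^MF^{(2^{-i})}.$$
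By (21) and the product rule, uniformly on $\mathbb X$,
$$F^{(r)}-F=O(r^2),\qquad\nabla(F^{(r)}-F)=O(r),\qquad\nabla^2F^{(r)}=O(1).\tag{22}$$

**Lemma 8.** For $M$ large enough, independently of $n$, the following hold.

1. $\nabla^2\tilde F\succeq\frac12\mathbf I$, and $\tilde F$ satisfies (2) on all of $\mathbb X$.
2. On $\{|P_tx|<\delta\}$, the function $\tilde F$ agrees with a smooth function determined by the depth-$t$ data.
3. $\tilde F(0)-\min\tilde F\le w$. If $t\le N$ and $|P_tx|<\delta$, then $\tilde F(x)-\min\tilde F\ge\frac1{10}e^{-C(t-1)/T_*}$.

*Proof. Part 1.* Fix $x$ and $h$. Call $r=2^{-i}$ *exceptional* if $r/2\le|h|\le Mr$, or if $r/2\le|P_tx|\le3r$ for some $t$. There are $O(\log M)$ exceptional values.

Suppose $r$ is not exceptional, and let $t\le N+1$ be the first index with $|P_tx|<r/2$. Then $F^{(r)}=F_t$ on the ball of radius $r/2$ about $x$. There are two cases.

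- If $|h|<r/2$, Lemma 7(a) applies to $F^{(r)}$.
- If $|h|>Mr$, then $D_{F^{(r)}}(x+h,x)=D_F(x+h,x)+O(r|h|)$ by (22), and $\zeta\le2r$. So Lemma 7(b) gives the same two inequalities for $F^{(r)}$, up to an error $O(|h|^2/M)$.

Now average over $r$, using (22) for the exceptional values. With $\tilde A=h^\top\nabla^2\tilde F(x)h$ and some $\eta=O(\log M/M)$, we get
$$\tilde A\ge(1-\eta)|h|^2,\qquad\mu\tilde A-\eta|h|^2\le D_{\tilde F}(x+h,x)\le\tfrac L4\tilde A+\eta|h|^2 .$$
Part 1 follows once $\eta\le\mu/4$.

*Part 2.* On this set, all cutoffs of index at least $t$ equal one. Hence
$$F^{(r)}=F_t+\sum_{t'<t}\chi(|P_{t'}x|/r)\,(F_{t'}-F_{t'+1}),$$
and the right-hand side is determined by the depth-$t$ data.

*Part 3.* Let $F^0$ be $F$ with $\phi$ in place of $\phi_\delta$. By (22), $|\tilde F-F^0|=O(1/M)$. By (19), $\Phi(s)\ge s_1^2/w$, so $F^0(0)=\phi(e_1)\le3w/4$. Since $F^0\ge0$, the first claim follows.

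Let $\bar\xi$ minimize $\phi(y)+\frac12\sum_{j\ge1}\xi_j^2$ subject to $\xi_0=1$. Fix a top cell $B=\{i+1,\dots,i+R\}$. Put $z=\bar\xi_i$ and $o=\max_{j\in B}|z-\bar\xi_j|$, and let $\phi_B$ be the contribution of $B$ to $\phi$ at $\bar\xi$.

By evenness and homogeneity, the minimum of the terms after $B$, given $\xi_{i+R}$, equals $\frac\gamma2\xi_{i+R}^2$ for some $\gamma\ge0$. To bound $\gamma$, test a sequence that decreases linearly to zero in $\lceil\sqrt{wR}\rceil$ steps, cut off at index $N$. Since $\phi(y)\le wR|y|^2$, this gives $\gamma\le4\sqrt{wR}$.

Now replace $\bar\xi_j$ by $z-s(z-\bar\xi_j)$ for $j\in B$, and differentiate at $s=1$. Optimality gives
$$2\phi_B=\sum_{j\in B}\bar\xi_j(z-\bar\xi_j)+\gamma\,\bar\xi_{i+R}(z-\bar\xi_{i+R})\le(R+\gamma)|z|\,o\le5\sqrt{wR}\,|z|\,o .$$
Part 3 of Lemma 6 gives $o^2\le120\,\theta\phi_B/w$. Hence $o\le\alpha|z|$, where $\alpha:=300\,\theta\sqrt{R/w}\le\frac12$. By induction over the top cells,
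$$\bar\xi_t\ge(1-\alpha)^{\lceil t/R\rceil}\ge\tfrac12e^{-2\alpha(t-1)/R}.$$
Strong convexity gives $F^0(x)-\min F^0\ge\frac12(\bar\xi_t-\xi_t)^2$, and $|\xi_t|\le|P_tx|<\delta$. Since $4\alpha/R\le C/T_*$ by (17), the second claim follows for large $M$. ∎

### D.4 The hard instance

Fix $M$ as in Lemma 8. We first make distant queries uninformative. We have $\frac12\mathbf I\preceq\nabla^2\tilde F\preceq O(1)\mathbf I$, and both $\tilde F(0)$ and $\nabla\tilde F(0)$ are $O(1)$. So there are deterministic $C_1,C_2,\Lambda=O(1)$ such that $Z(x)=C_1|x|^2-C_2$ satisfies
$$Z\le\tilde F-2\ \text{ on }\{\tilde F\le\min\tilde F+bw\},\qquad Z\ge\tilde F+2\ \text{ on }\{|x|\ge\Lambda\}.$$
Take a smooth convex function $\upsilon$ with $\upsilon(s)=|s|$ for $|s|\ge1$, and put
$$\hat F:=\tfrac12\big(\tilde F+Z+\upsilon(\tilde F-Z)\big).$$
This function is smooth, strongly convex and at least $\tilde F$. It equals $\tilde F$ near the first set above and $Z$ near the second.

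Let $\hat F_1,\dots,\hat F_b$ be independent copies of $\hat F$, and define
$$f(x):=\sum_{i=1}^b\hat F_i(x^{(i)}),\qquad x\in\mathbb X^b .$$
By Part 3 of Lemma 8, $\Delta_0\le bw$. So near $\mathcal Q$ each summand agrees with its copy of $\tilde F$, and Assumption 1 holds. The Hessian is positive definite, so Assumption 2 holds. The Hessian is also block diagonal, so $\hat{\mathbf P}$ is the projector onto the sampled block. This gives $\rho=1/b$ and $\nu=b$.

It remains to prove (8). Condition on the method's private randomness and on the sequence of sampled blocks. Let block $i$ be sampled $k_i$ times. We regard the output as a last query, which counts as sampling number $k_i+1$ of every block $i$.

*A modified run.* In this run all function values are the true ones. At the $t$-th sampling of block $i$, the derivatives are computed as follows.

- Where $|x^{(i)}|>\Lambda$, they are those of $Z$.
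- Elsewhere, they are those of $\hat F_i$ with $\tilde F$ replaced by the function in Part 2 of Lemma 8.

These derivatives depend only on the depth-$t$ data of copy $i$.

*Queries are nearly orthogonal to the hidden subspaces.* Fix $i$ and $t\le k_i+1$. Let $\mathcal U_{i,t}$ be the span of the $i$-th blocks of all queries in the modified run, up to and including the $t$-th sampling of block $i$. Its dimension is at most $\bar q:=q(k+1)$.

Fix $j\ge t$. Condition on all flags, except for the part of the $j$-th flag of copy $i$ that lies strictly inside $V_{t-1,j}$. That part, including $u_j$, is the image of a fixed flag under a Haar orthogonal map $\mathbf O$ of $V_{t-1,j}$. The answers that determine $\mathcal U_{i,t}$ depend on $\mathbf O$ only through the vectors $\mathbf O^\top P_{t-1,j}x^{(i)}$ at queried points $x$.

Orthonormalize the vectors $P_{t-1,j}x^{(i)}$ in the order of the queries, obtaining $v_1,v_2,\dots$. Then $v_l$ is determined by $\mathbf O^\top v_1,\dots,\mathbf O^\top v_{l-1}$. Given these vectors, $\mathbf O^\top v_l$ is uniform on the unit sphere of their orthogonal complement in $V_{t-1,j}$. Hence, for $n\ge2\bar q$,
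$$\mathbb E|P_{t,j}v_l|^2\le\frac{n^{j-t}}{n^{j-t+1}-\bar q}\le\frac2n .$$
Summing over $l$ and $j$ shows that the squared operator norm of $P_t$ on $\mathcal U_{i,t}$ has expectation at most $2N\bar q/n$. Choose $n$ large. By Markov's inequality and a union bound over $(i,t)$, all these operator norms are below $\delta/\Lambda$ with probability at least $1/2$.

*Conclusion.* On this event, Part 2 of Lemma 8 shows that every modified answer is the true answer. So the modified and true runs coincide.

For each $i$, the output then satisfies either $|P_{k_i+1}x^{(i)}|<\delta$ or $|x^{(i)}|>\Lambda$. In the second case $\hat F_i(x^{(i)})-\min\hat F_i\ge bw\ge1$. In the first case Part 3 of Lemma 8 applies. Since $\sum_ik_i=k$, Jensen's inequality gives
$$f(x)-f_*\ge\frac1{10}\sum_{i=1}^be^{-Ck_i/T_*}\ge\frac b{10}\,e^{-Ck/(bT_*)} .$$
As $\Delta_0\le bw\le b\kappa/10$ and $\rho=1/b$, this proves (8). ∎
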